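# Trialgebras and bar complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Loday and Ronco that the operads of dendriform trialgebras and of associative trialgebras are Koszul. The seven dendriform relations are the axioms of a bimodule, and for a free trialgebra this bimodule is free. As a result the Koszul complex is a tensor product of two ordinary bar resolutions. The proof is self-contained and valid over any field. It uses no trees, no normal forms and no criterion for Koszulness.

**Introduction.** In [LR] Loday and Ronco defined two operads, $Tridend$ and $Trias$, attached to the Stasheff polytopes and to the standard simplices respectively. Their main theorem says that both are Koszul, that is, that the free algebras have trivial homology. To prove it they describe the two free algebras, split the Koszul complex into chain complexes of simplicial sets, write these as joins, and collapse the factors.

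The shortest later proofs known to us rest on rewriting. Giraudo [Gi] exhibits a Poincaré–Birkhoff–Witt basis of $Trias$, and Dotsenko [D, proof of Theorem 1] shows that the dendriform relations form a Gröbner basis. In this approach one orients the relations so that rewriting terminates, counts monomials, and compares the result with the dimension of $Trias(n)$. The homological work is then done by the general criterion of Hoffbeck [H] and Dotsenko–Khoroshkin [D-K].

None of these steps is needed. A dendriform trialgebra $D$ has an associative *double* $\widehat D=D\oplus\check D$, in which the second copy of $D$ is called *marked*. Consider the part of the bar complex of $\widehat D$ spanned by the tensors with at least one marked factor. Cutting each tensor at its first mark, we can write this part as
$$\bigoplus_{p,q\ge0} D^{\otimes p}\otimes\check D\otimes\widehat D^{\otimes q}.$$
When $D$ is free on $V$, the universal property gives
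$$\check D\cong(K\oplus D)\otimes V\otimes(K\oplus\widehat D).$$
The complex is therefore $V$ tensored with two bar resolutions of $K$, and its homology is $V$. This acyclicity in turn forces it to be the whole Koszul complex, so neither free algebra has to be known in advance.

The closest earlier argument is that of Chapoton and Livernet for pre-Lie algebras [C-L]. They deduce Koszulness from the freeness of a module, and they prove this freeness by putting an algebra structure on the free module. We borrow both ideas. The double is also known: see Gubarev and Kolesnikov [Gu-K] and, in the language of bimodule algebras, Bai, Guo and Ni [BGN]. Alhussein [A] embeds the cochains of a dendriform trialgebra in the Hochschild cochains of another associative algebra. Marked words come from [LR]. What we add is the factorization of the complex at the first mark.

The paper has four sections.

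1. Trialgebras and marked words
2. Dendriform trialgebras and free bimodules
3. Acyclicity on the dendriform side
4. Acyclicity on the associative side

The first section collects the definitions, the second proves that the bimodule is free, and the third proves the theorem. The fourth can be skipped by a reader who accepts that the dual of a Koszul operad is Koszul. It treats $Trias$ directly, so that no theorem on operads is needed.

**Convention.** We work over an arbitrary field $K$. Operads are nonsymmetric, so $\mathcal P(n)$ is the space of operations on $n$ variables kept in their order. We write $\check V$ for a second copy of a vector space $V$, and $T(V)=\bigoplus_{n\ge0}V^{\otimes n}$. Free algebras and their chain complexes are graded by *weight*, the total number of generators occurring in an element.

## 1. Trialgebras and marked words

**1.1 Definitions** [LR]. A *dendriform trialgebra* is a vector space with three bilinear operations $\prec,\succ,\cdot$ subject to the 7 relations in the middle column below, where $x*y:=x\prec y+x\succ y+x\cdot y$. An *associative trialgebra* is a vector space with three bilinear operations $\dashv,\vdash,\perp$ subject to the 11 relations in the last column. The labels are explained in 1.3 and 2.1.

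| label | $Tridend$ | $Trias$ |
|---|---|---|
| $\check xyz$ | $(x\prec y)\prec z=x\prec(y*z)$ | $(x\dashv y)\dashv z=x\dashv(y\dashv z)=x\dashv(y\vdash z)=x\dashv(y\perp z)$ |
| $x\check yz$ | $(x\succ y)\prec z=x\succ(y\prec z)$ | $(x\vdash y)\dashv z=x\vdash(y\dashv z)$ |
| $xy\check z$ | $(x*y)\succ z=x\succ(y\succ z)$ | $(x\dashv y)\vdash z=(x\vdash y)\vdash z=(x\perp y)\vdash z=x\vdash(y\vdash z)$ |
| $x\check y\check z$ | $(x\succ y)\cdot z=x\succ(y\cdot z)$ | $(x\vdash y)\perp z=x\vdash(y\perp z)$ |
| $\check xy\check z$ | $(x\prec y)\cdot z=x\cdot(y\succ z)$ | $(x\dashv y)\perp z=x\perp(y\vdash z)$ |
| $\check x\check yz$ | $(x\cdot y)\prec z=x\cdot(y\prec z)$ | $(x\perp y)\dashv z=x\perp(y\dashv z)$ |
| $\check x\check y\check z$ | $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ | $(x\perp y)\perp z=x\perp(y\perp z)$ |

**1.2 Duality.** Take $(\prec,\succ,\cdot)$ and $(\dashv,\vdash,\perp)$ as dual bases. Pair corresponding monomials in three variables with value $+1$ if the parentheses are on the left, and $-1$ if they are on the right.

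Each of the 18 monomials in $\dashv,\vdash,\perp$ occurs exactly once in the table. The dendriform relation of a row (left side minus right side) takes the value 1 on the monomials of that row and 0 on all the others. So it is orthogonal to the 11 relations of $Trias$. Both families of relations are linearly independent and $7+11=18$. Hence the two operads are Koszul dual to each other in the sense of [G-K].

**1.3 Marked words.** Let $W(V)\subset T(V\oplus\check V)$ be spanned by the *marked words*, that is, the words with at least one letter in $\check V$. Define $w\dashv w'$, $w\vdash w'$ and $w\perp w'$ to be the concatenation $ww'$, with the marks kept on $w$ only, on $w'$ only, and on both, respectively.

Every monomial in a given row of the table concatenates its three arguments and keeps the marks on those indicated by the label. So $W(V)$ is an associative trialgebra.

**1.4 Homology.** Let $\mathcal P$ be one of the two operads and $\mathcal Q$ the other. For a generating operation $\omega$ of $\mathcal Q$, let $\omega'$ be the corresponding one of $\mathcal P$. For $\nu\in\mathcal Q(n-1)$ put $\nu\circ_i\omega=\nu(x_1,\dots,x_i\,\omega\,x_{i+1},\dots,x_n)$.

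The Ginzburg–Kapranov chain complex of a $\mathcal P$-algebra $A$ is $C^{\mathcal P}_n(A)=\mathcal Q(n)^*\otimes A^{\otimes n}$, $n\geq1$, with differential
$$d(\varphi;a_1,\dots,a_n)=\sum_{i=1}^{n-1}(-1)^{i-1}\sum_{\omega}\big(\varphi(-\circ_i\omega);\,a_1,\dots,a_i\,\omega'\,a_{i+1},\dots,a_n\big).$$
Its homology is denoted $H^{\mathcal P}_*(A)$. For the free algebra $A=\mathcal P(V)$ this is the *Koszul complex*. The operad $\mathcal P$ is *Koszul* if, for every $V$, the homology of the Koszul complex is $V$, placed in degree 1 (cf. [G-K, §4] and [LR, §§3–4]).

## 2. Dendriform trialgebras and free bimodules

**2.1 The double.** For a dendriform trialgebra $D$, define a product on $\widehat D=D\oplus\check D$ by
$$ab=a*b,\qquad \check a\,b=(a\prec b)^\vee,\qquad a\,\check b=(a\succ b)^\vee,\qquad \check a\,\check b=(a\cdot b)^\vee,$$
where $c^\vee$ stands for $\check c$. Associativity for a triple with at least one mark is the dendriform relation with that label. Associativity for an unmarked triple is the sum of the seven relations. So $\widehat D$ is an associative algebra, $D$ is a subalgebra and $\check D$ is an ideal.

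Adjoining a unit gives two algebras
$$R=K\oplus D\ \subset\ S=K\oplus\widehat D.$$
We regard $\check D$ as an $(R,S)$-bimodule.

**2.2 Proposition.** *If $D$ is the free dendriform trialgebra on $V$, then the bimodule map*
$$\mu:R\otimes V\otimes S\to\check D,\qquad r\otimes v\otimes s\mapsto r\,\check v\,s,$$
*is an isomorphism.*

*Proof.* Put $M=R\otimes V\otimes S$, and let $\pi:M\to D$ be $\mu$ followed by erasing the mark. Using the bimodule structure of $M$, define
$$m\prec n=m\,\pi(n),\qquad m\succ n=\pi(m)\,n,\qquad m\cdot n=m\,\mu(n).$$
Since $\mu$ is a bimodule map, $\pi$ preserves the three operations. In particular $\pi(m*n)=\pi(m)\pi(n)$. For $l,m,n\in M$, the two sides of each dendriform relation then have a common value. In the order of the table, these values are
$$l\,\pi(m)\pi(n),\qquad \pi(l)\,m\,\pi(n),\qquad \pi(l)\pi(m)\,n,\qquad \pi(l)\,m\,\mu(n),$$
$$l\,\pi(m)\mu(n),\qquad l\,\mu(m)\pi(n),\qquad l\,\mu(m)\mu(n).$$
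So $M$ is a dendriform trialgebra.

As $D$ is free, there is a morphism $\sigma:D\to M$ with $\sigma(v)=1\otimes v\otimes1$, and $\pi\sigma=\mathrm{Id}$. Hence, for $a,b\in D$,
$$\sigma(a\succ b)=a\,\sigma(b),\qquad\sigma(b\prec a)=\sigma(b)\,a,\qquad\sigma(b\cdot a)=\sigma(b)\,\check a.$$
These equalities say that $\tau:\check D\to M$, $\check b\mapsto\sigma(b)$, is a bimodule map. We have $\mu\tau=\mathrm{Id}$ because $\pi\sigma=\mathrm{Id}$. We have $\tau\mu=\mathrm{Id}$ because this bimodule map fixes the generators $1\otimes v\otimes 1$. $\square$

**2.3 Remark.** In the tree basis of [LR, Theorem 2.6], the inverse of $\mu$ cuts a planar tree between the first two branches of its root vertex. We shall not use this description.

## 3. Acyclicity on the dendriform side

**3.1 Theorem.** *For every vector space $V$ one has $H_1^{Tridend}(Tridend(V))=V$, and $H_n^{Tridend}(Tridend(V))=0$ for $n>1$.*

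**3.2 Corollary.** *Both $Tridend$ and $Trias$ are Koszul. In particular $H_1^{Trias}(Trias(V))=V$, and $H_n^{Trias}(Trias(V))=0$ for $n>1$.*

*Proof of the Corollary.* Theorem 3.1 says that $Tridend$ is Koszul. For $Trias$ one can invoke the fact that a quadratic operad is Koszul if and only if its dual is ([G-K, §4.1], stated there in characteristic zero). Section 4 gives a direct proof over any field. $\square$

*Proof of Theorem 3.1.* For a dendriform trialgebra $D$, let $B_n(D)\subset\widehat D^{\otimes n}$ be spanned by the tensors with at least one factor in $\check D$. Since $\check D$ is an ideal, $B(D)$ is a complex for the bar differential
$$b'(c_1,\dots,c_n)=\sum_{i=1}^{n-1}(-1)^{i-1}(c_1,\dots,c_ic_{i+1},\dots,c_n).$$
We prove three statements in turn.

1. If $D$ is free on $V$, the homology of $B(D)$ is $V$, in degree 1.
2. The complex $B(D)$ is a subcomplex of $C^{Tridend}(D)$.
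3. The two complexes are equal.

*First step.* Sort the tensors by the position $p+1$ of their first marked factor, and apply Proposition 2.2:
$$B_n(D)=\bigoplus_{p+q=n-1}D^{\otimes p}\otimes\check D\otimes\widehat D^{\otimes q}=\bigoplus_{p+q=n-1}(D^{\otimes p}\otimes R)\otimes V\otimes(S\otimes\widehat D^{\otimes q}).$$
Let $L$ and $N$ be the complexes with $L_p=D^{\otimes p}\otimes R$ and $N_q=S\otimes\widehat D^{\otimes q}$, each with differential $b'$. On a tensor
$$(a_1,\dots,a_p,\ r\check vs,\ c_1,\dots,c_q),$$
the first $p$ terms of $b'$ act on $(a_1,\dots,a_p,r)$ and the last $q$ terms act on $(s,c_1,\dots,c_q)$. Thus
$$b'=b'_L\otimes \mathrm{Id}\otimes \mathrm{Id}+(-1)^p\,\mathrm{Id}\otimes\mathrm{Id}\otimes b'_N,$$
and $B(D)$ is the complex $L\otimes V\otimes N$, shifted by one degree.

Now $L$ and $N$ are the usual bar resolutions of $K$. Indeed, put
$$h(a_1,\dots,a_p,r)=(-1)^p(a_1,\dots,a_p,r,1),\qquad h(s,c_1,\dots,c_q)=(1,s,c_1,\dots,c_q)$$
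for $r\in D$ and $s\in\widehat D$, and put $h=0$ when $r=1$, resp. $s=1$. In both complexes $b'h+hb'=\mathrm{Id}-\varepsilon$, where $\varepsilon$ is the projection onto $K\cdot1$ in degree 0. So the homology of $B(D)$ is $K\otimes V\otimes K=V$, in degree 1.

*Second step.* Let $P_n$ be the set of marked words of length $n$ in $x$ and $\check x$. By 1.3 there is a linear map
$$e:Trias(n)\to K[P_n],\qquad e(\nu)=\nu(\check x,\dots,\check x).$$
A monomial $\nu$ acts on marked words by concatenating them and keeping the marks on the arguments whose positions are marked in $e(\nu)$. So $e(\nu\circ_i\omega)$ is obtained from $e(\nu)$ by doubling the $i$th letter, as follows:

- a letter $x$ becomes $xx$, whatever $\omega$ is;
- a letter $\check x$ becomes $e(\omega)$, which is $\check xx$, $x\check x$ or $\check x\check x$ for $\omega=\dashv$, $\vdash$ or $\perp$ respectively.

For a given $i$, each $X\in P_n$ arises in this way from exactly one word $d_iX\in P_{n-1}$. This word is obtained by merging the letters $i$ and $i+1$ into one letter, which is marked if either of them was. In particular $e$ is onto, by induction on $n$.

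Let $\varphi_X(\nu)$ be the coefficient of $X$ in $e(\nu)$. As $e$ is onto, the forms $\varphi_X\in Trias(n)^*$ are linearly independent. The doubling rule gives
$$\varphi_X(-\circ_i\omega)=\begin{cases}\varphi_{d_iX}&\text{if the letters } i,\,i+1\text{ of }X\text{ read }xx\text{ or }e(\omega),\\ 0&\text{otherwise.}\end{cases}$$
So the $i$th term of $d(\varphi_X;a_1,\dots,a_n)$ replaces $X$ by $d_iX$, and multiplies $a_i$ and $a_{i+1}$ by $*$, $\prec$, $\succ$ or $\cdot$ according as these two letters read $xx$, $\check xx$, $x\check x$ or $\check x\check x$. This is the product of $\widehat D$.

Hence, sending the tensor $(a_1,\dots,a_n)$, marked as $X$ is, to $(\varphi_X;a_1,\dots,a_n)$ embeds $B(D)$ as a subcomplex of $C^{Tridend}(D)$.

*Third step.* We show by induction on $n$ that the $\varphi_X$ span $Trias(n)^*$. This is clear for $n=1$. For $n\ge2$, take $D$ free on one generator $x$, and let $B\subset C$ be the parts of weight $n$ of the two complexes. They vanish in degrees above $n$, and they agree in degrees below $n$ by the induction hypothesis. Moreover $B$ is exact, by the first step.

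The space $C_n$ consists of the elements $(\varphi;x,\dots,x)$ with $\varphi\in Trias(n)^*$, and $d$ is injective on it. Indeed, the tensors $(x,\dots,x\,\omega'x,\dots,x)$, for the various $i$ and $\omega$, are linearly independent. So $d(\varphi;x,\dots,x)=0$ forces $\varphi$ to vanish on all the operations $\nu\circ_i\omega$, and these span $Trias(n)$.

Let $c\in C_n$. Then $dc$ is a cycle in $C_{n-1}=B_{n-1}$, so $dc=db$ for some $b\in B_n$. By injectivity $c=b$. Thus $C_n=B_n$, which completes the induction.

It follows that $B(D)=C^{Tridend}(D)$ for every $D$, and the first step gives the theorem. $\square$

**3.3 Remarks.** (a) The contraction of the Koszul complex is explicit, namely $h\otimes\mathrm{Id}\otimes\mathrm{Id}+\varepsilon\otimes\mathrm{Id}\otimes h$. If $r\in D$, it splits the first marked factor $r\check vs$ into $(r,\check vs)$, with the sign $(-1)^p$. If $p=0$, $r=1$ and $s\in\widehat D$, it splits this factor into $(\check v,s)$. It is zero in the remaining cases.

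(b) The third step shows that $e$ is bijective. So $W(V)$, with the map $v\mapsto\check v$, is the free associative trialgebra on $V$. This recovers [LR, Theorem 1.7].

## 4. Acyclicity on the associative side

We now compute the homology of $C=C^{Trias}(A)$ for $A=Trias(V)=W(V)$, without the duality theorem of [G-K]. We regard $V$ as a subcomplex of $C$, spanned by the one-letter words in $C_1=A$. The claim is that $V\to C$ is a quasi-isomorphism.

**4.1 Cutting the complex.** Apply Proposition 2.2 with one generator $x$ and take the part of weight $n$:
$$Tridend(n)=\bigoplus_{p+q=n-1}R_p\otimes S_q .$$
Here $R_0=S_0=K$. For $p,q\geq1$, the space $R_p$ is $Tridend(p)$, and $S_q$ is the sum of an unmarked and a marked copy of $Tridend(q)$.

Write $[r,s]$ for the operation such that $[r,s]^\vee=r\check xs$, and call its $(p+1)$st variable *central*. Substituting a generating operation into a non-central variable amounts to substituting it into $r$ or into $s$. For the central variable, 2.1 gives
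$$[r,s]\circ_{p+1}{\succ}=[rx,s],\qquad[r,s]\circ_{p+1}{\prec}=[r,xs],\qquad[r,s]\circ_{p+1}{\cdot}=[r,\check xs].\tag{4.1.1}$$
Dualizing, we obtain
$$C=(K\oplus C)\otimes A\otimes(K\oplus C\oplus\check C),\qquad d=d'+d''.$$
The map $d'$ comes from the non-central substitutions. It is the differential of the tensor product, with the central factor $A$ placed in degree 1. The map $d''$ comes from (4.1.1). It multiplies the central word by one of its two neighbours, so it strictly increases the length of this word.

**4.2 A small subcomplex.** Put $U=V\oplus\check V$ and
$$E=(K\oplus V)\otimes A\otimes(K\oplus U)\ \subset\ C.$$
On $E$ we have $d'=0$. By (4.1.1), the map $d''$ has at most two terms there:

- it absorbs the letter $v$ on the left into the central word $a$ by means of $\vdash$, giving the word $va$;
- with the sign $(-1)^p$, it absorbs the letter $v$ or $\check v$ on the right by means of $\dashv$ or $\perp$ respectively, giving the word $av$ or $a\check v$.

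So $E$ is a subcomplex. Cutting words at their first mark gives $A=T(V)\otimes\check V\otimes T(U)$. Hence $E$ is, up to a shift by one degree, the tensor product of complexes
$$\big(V\otimes T(V)\to T(V)\big)\otimes\check V\otimes\big(T(U)\otimes U\to T(U)\big).$$
Both arrows are concatenation maps, injective with cokernel $K$. Therefore $V\to E$ is a quasi-isomorphism.

**4.3 End of the proof.** Let $m\geq1$, and assume that $V\to C$ is a quasi-isomorphism in weights less than $m$. In weight $m$, filter $E$ and $C$ by the subcomplexes in which the central word has length at least $k$, for $k=1,\dots,m$. The differential of the associated graded complexes is $d'$.

The central word is not empty, so the two outer factors have weights less than $m$. By the induction hypothesis and the Künneth formula, $E\to C$ is a quasi-isomorphism on each graded piece. The filtration is finite, so $E\to C$ is a quasi-isomorphism in weight $m$. By 4.2 the same holds for $V\to C$. This completes the induction and proves Corollary 3.2 over any field. $\square$
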